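# A short proof of local lens rigidity with incomplete data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov and Uhlmann proved local lens rigidity from partial data near any metric for which the measured geodesics form a complete set and have an s-injective ray transform. The boundary need not be convex, and conjugate points and trapped geodesics are allowed. We give a short proof. It uses no boundary determination, no pseudodifferential operators, and no previously known stability estimate for the ray transform. It also shows that $2n+7$ derivatives suffice and that exit directions are not needed.

## 1. The theorem

Let $M$ be a smooth compact connected manifold with nonempty boundary, of dimension $n\ge2$, and let $g_0$ be a $C^k$ metric on $M$.

**The data.** Let $\mathcal B=\{\theta\in T\partial M:|\theta|_{g_0}\le1\}$. For a metric $g$ with inward unit normal $\nu_g$, put
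$$
\iota_g(\theta)=\frac{|\theta|_{g_0}}{|\theta|_g}\,\theta+\sqrt{1-|\theta|_{g_0}^2}\;\nu_g, \tag{1}
$$
where the first term is $0$ if $\theta=0$. This parametrizes the $g$-unit vectors at $\partial M$ that point inward or are tangent. It is the identification used in [SU09], and it does not require $g|_{T\partial M}$ to be known.

For $|\theta|_{g_0}<1$, the *chord* of $g$ with parameter $\theta$ is the geodesic with initial velocity $\iota_g(\theta)$, stopped at its first return to $\partial M$. Fix a relatively open set $D\subset\mathcal B$. A *$D$-chord* is a chord of finite length with $\theta\in D$.

**Completeness.** The set $D$ is *complete* for $g_0$ if the following holds for every $z\in M$ and $\zeta\in T_z^*M$. There is a unit speed $g_0$-geodesic $\gamma$, maximal in $M$ and of finite (possibly zero) length, with $\gamma(0)=z$ and $\zeta(\dot\gamma(0))=0$, such that

* $\dot\gamma$ never lies in $\iota_{g_0}(\mathcal B\setminus D)$;
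* no point of $\gamma$ is conjugate to $z$ along $\gamma$.

The first condition says that the entry vector and all tangencies of $\gamma$ belong to $D$. (The display in [SU09, Definition 2] lists only the tangencies. The abstract of that paper and its Lemma 4 show that the entry vector is included.)

**S-injectivity.** We regard a symmetric 2-tensor $u$ as the function $u(X)=u(X,X)$ on tangent vectors, and write $I_\gamma u=\int u(\dot\gamma(t))\,dt$. Let $d^s$ and $\delta$ be the symmetrized covariant derivative and the divergence of $g_0$. A tensor $u\in L^2(M)$ is *solenoidal* if $\delta u=0$, that is, if $u\perp d^sv$ for all 1-forms $v\in H_0^1(M)$.

The ray transform of $g_0$ is *s-injective on $D$* if the only solenoidal $u\in L^2(M)$ with $I_cu=0$ for almost every $D$-chord $c$ of $g_0$ is $u=0$.

**Theorem 1.** *Let $k\ge2n+7$. Suppose that $D$ is complete for $g_0$ and that the ray transform of $g_0$ is s-injective on $D$. Then there is $\varepsilon>0$ with the following property. Suppose that*
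$$\|g-g_0\|_{C^k(M)}+\|g'-g_0\|_{C^k(M)}\le\varepsilon,$$
*and that every $D$-chord of $g$ has the same length and exit point as the chord of $g'$ with the same parameter. Then $g'=\psi^*g$ for a $C^{k+1}$ diffeomorphism $\psi$ of $M$ that fixes $\partial M$ pointwise.*

This contains the main theorem of Stefanov and Uhlmann [SU09, Theorem 1]. There $k$ is an unspecified function of $n$, and the exit directions are also assumed to agree. S-injectivity is assumed on some $D'\Subset D$, which implies it on $D$.

Under a topological condition, s-injectivity holds for analytic and for generic metrics [SU08; SU09, Theorem 2]. We neither use nor reprove that separate linear result. Combined with Theorem 1, it gives the generic statement [SU09, Corollary 1].

### Previous work

The only proof in this generality that I know is the original one. It has five parts:

1. It determines the boundary jet of the metric from long, almost tangent geodesics.
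2. It puts the second metric in two gauges, solenoidal and boundary normal, and compares them to second order.
3. It glues both metrics to a common exterior and transfers the data to hypersurfaces outside $M$.
4. It linearizes the data, with a quadratic remainder.
5. It combines interpolation with the uniform stability estimate of [SU08], which rests on a pseudodifferential parametrix with symbols of finite smoothness.

Some of these parts have been improved under stronger hypotheses. Stefanov [S] sharpened the linear estimate for simple metrics by Korn's inequality, and noted that this extends to partial data. Lefeuvre [L] and Cekić, Guillarmou and Lefeuvre [CGL] work in the solenoidal gauge and extend tensors by zero. They assume a strictly convex boundary, no conjugate points, a hyperbolic trapped set and full data. All three papers use pseudodifferential parametrices. Other lens rigidity theorems assume analyticity [V] or a convex foliation [SUV].

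### What is new

The proof below removes parts 1 and 3 and the second gauge in part 2. It replaces the stability theorem in part 5 by an elementary argument, given in full. Two observations make this possible.

* **The metrics can be compared one chord at a time.** The linearization error on a chord is proportional to its length, uniformly in the angles at which it meets $\partial M$. So the errors can be added along a geodesic that enters $M$ any number of times. The metrics never need to match at the boundary.
* **Directions can be averaged over the Euclidean sphere of a chart.** The leading singularity of the averaged ray transform is then a convolution kernel that does not depend on the metric. Plancherel's theorem replaces the parametrix.

Several ingredients are borrowed. The solenoidal gauge is due to Croke, Dairbekov and Sharafutdinov [CDS]. The quadratic estimate goes back to [E, SU04], and its proof by varying the energy to [SU09]. The use of Korn's inequality outside $M$ is from [S]. That the fractional regularity of an extension by zero suffices is used in [L, CGL]. Related kernel estimates in low regularity appear in [FSU].

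## 2. Conventions and standard facts

Embed $M$ in a closed $n$-manifold $\tilde M\subset\mathbb R^N$, and let $P$ be the nearest point projection from a neighbourhood of $\tilde M$ onto $\tilde M$. Extend $g_0$ to a $C^k$ metric on $\tilde M$. Fix a linear extension operator $\mathcal E$ that is bounded from $C^r(M)$ to $C^r(\tilde M)$ for all $r\le k$.

Metrics $g$ near $g_0$ are extended as $g_0+\mathcal E(g-g_0)$. Tensors to which we apply $I_\gamma$ are extended **by zero**.

Call a nonconstant $g$-geodesic $\gamma:[a,b]\to\tilde M$ *admissible* if its endpoints lie outside $M$ and its unit velocity never lies in $\iota_g(\mathcal B\setminus D)$. Call it *transversal* if it is nowhere tangent to $\partial M$. We use three simple facts.

**(G1)** Admissibility persists under small changes of $a$, $b$, the initial velocity, and $g\in C^2$. Indeed, $M$ and $\mathcal B\setminus D$ are compact, and $\iota_g$ and the geodesic flow depend continuously on $g$.

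**(G2)** Almost every geodesic is transversal. The exceptional vectors form the image of the $(2n-1)$-manifold $\mathbb R\times T\partial M$ under the $C^1$ geodesic flow, which is a null set in $T\tilde M$. This set is invariant under scaling and under the flow. By Fubini's theorem, it is also null in any sphere bundle and among initial velocities of chords.

**(G3)** The part in $M$ of a unit speed admissible transversal geodesic is a finite union of $D$-chords.

Besides Sobolev embedding, interpolation and the implicit function theorem, we use the following textbook results.

**(F1)** For an integer $m>n/2$, the space $H^m(M)$ is an algebra. Also $\|G\circ\psi\|_{H^m}\le C\|G\|_{C^m}$, with $C$ uniform for $\psi$ in bounded subsets of $H^m(M;\mathbb R^N)$ [T, Ch. 13, §3].

**(F2)** A formally self-adjoint, strongly elliptic second order system with $C^m$ coefficients is Fredholm of index zero from $H^{m+1}\cap H^1_0(M)$ to $H^{m-1}(M)$ [Mc, Ch. 4].

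**(F3)** Let $(d^ev)_{ab}=\frac12(\partial_av_b+\partial_bv_a)$. Korn's inequality
$$\|v\|_{H^1}^2\le C\big(\|d^ev\|_{L^2}^2+\|v\|_{L^2}^2\big)$$
holds for all $v\in H^1$ on a cube [Mc, Ch. 10]. Summing over cubes, it holds on a half-space.

## 3. Reduction to a linear statement

Put $m=2n+5$, so that $k\ge m+2$.

**Lemma 2 (gauge).** *For $g$ near $g_0$ in $C^k$ there is an $H^{m+1}$ diffeomorphism $\psi_g$ of $M$, fixing $\partial M$ pointwise, with $\delta(\psi_g^*g)=0$. Moreover, $\psi_g^*g\to g_0$ in $H^m$ as $g\to g_0$ in $C^k$.*

*Proof.* For a small vector field $v\in H^{m+1}\cap H_0^1(M)$, put $\Psi_v(x)=P(x+v(x))$. This is an embedding $M\to\tilde M$ that is $C^1$-close to the inclusion and fixes $\partial M$. Hence it is a diffeomorphism of $M$.

The map $(v,g)\mapsto\Psi_v^*g=(\mathrm{id}+v)^*P^*g$ is $C^1$ with values in $H^m$. This follows from Taylor's formula and (F1), applied to the coefficients of $P^*g\in C^{m+2}$ and their first two derivatives. So $(v,g)\mapsto\delta(\Psi_v^*g)\in H^{m-1}$ is $C^1$. It vanishes at $(0,g_0)$, where its derivative in $v$ is $2\delta d^s$. Here vector fields and 1-forms are identified by $g_0$.

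The operator $-\delta d^s$ is formally self-adjoint and strongly elliptic. If $v$ is in its Dirichlet kernel, integration by parts gives $d^sv=0$, so $v$ is a Killing field vanishing on $\partial M$. At a boundary point, $\nabla v$ is skew and vanishes on a hyperplane, so it is zero. A Killing field is determined by its 1-jet at one point, so $v=0$.

By (F2), $\delta d^s$ is an isomorphism, and the implicit function theorem applies. ∎

**Lemma 3 (chord estimate).** *Let $g,g'$ lie in a small fixed $C^3$ neighbourhood of $g_0$, and put $f=(g'-g)|_M$. Let $c,c'$ be chords of $g,g'$ with the same parameter, the same exit point, and the same length $\ell\le T$. Then*
$$|I_cf|\le C_T\,\ell\,\|f\|_{C^1(M)}^2 .$$

*Proof.* Put $\eta=\|f\|_{C^1(M)}$. Since $|I_cf|\le C\ell\eta$, we may assume that $\eta$ is small in terms of $T$.

Regard $q=(c,\dot c)$ and $q'=(c',\dot c')$ as curves in $\mathbb R^{2N}$. By (1), $|q(0)-q'(0)|\le C\eta$. On bounded subsets of $T\tilde M$, the two geodesic vector fields are uniformly Lipschitz and differ by $O(\eta)$. Gronwall's inequality gives $|q-q'|\le C_T\eta$ on $[0,\ell]$.

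Let $e(s)$ be the $g'$-energy of the curve $P(c'+s(c-c'))$ in $\tilde M$:
$$
e(s)=\int_0^\ell (P^*g')\big(q'+s(q-q')\big)\,dt,\qquad 0\le s\le1 .
$$
This formula gives $|\partial_s^2e|\le C_T\ell\eta^2$. The curves form a variation of the $g'$-geodesic $c'$ with fixed endpoints, so $\partial_se(0)=0$. Finally, $e(0)=\ell$ and $e(1)=\ell+I_cf$. Taylor's formula gives the result. ∎

The linear statement is the following. It is proved in Section 4.

**Proposition 4.** *Let $g_0$ and $D$ be as in Theorem 1, let $g_j\to g_0$ in $C^3(\tilde M)$, and let $\lambda_j\to\infty$. Let $u_j\in C^1(M)$ be solenoidal and bounded in $L^2$. Assume that*

**(a)** *$\|u_j\|_{C^1(M)}=o(\lambda_j^{1/2})$;*

**(b)** *for each $T$, we have $I_\gamma u_j=o(\lambda_j^{-1})$, uniformly over unit speed admissible transversal $g_j$-geodesics $\gamma$ of length at most $T$.*

*Then $u_j\to0$ in $L^2(M)$.*

*Proof of Theorem 1.* It suffices to find $\psi$ of class $C^2$. Indeed, an isometry satisfies
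$$\partial_a\partial_b\psi^c=\Gamma'^{\,r}_{ab}\,\partial_r\psi^c-(\Gamma^c_{rs}\circ\psi)\,\partial_a\psi^r\,\partial_b\psi^s .$$
The Christoffel symbols are $C^{k-1}$, so induction gives $\psi\in C^{k+1}$.

Suppose the theorem fails. Then there are pairs $g_j,g_j'\to g_0$ in $C^k$ that satisfy the hypothesis on chords but are not related by a $C^2$ diffeomorphism fixing $\partial M$.

Pull each of these metrics back as in Lemma 2. This does not change the data, because $d\psi\circ\iota_{\psi^*g}=\iota_g$ when $\psi$ fixes $\partial M$ pointwise. Now $g_j,g_j'\to g_0$ in $H^m(M)\subset C^3(M)$, and $f_j=g_j'-g_j$ is solenoidal and nonzero on $M$. Extend the new metrics as in Section 2.

Put $\varepsilon_j=\|f_j\|_{L^2(M)}$, so that $\varepsilon_j\to0$. Since $m/4>n/2+1$,
$$
\|f_j\|_{C^1}\le C\|f_j\|_{H^{m/4}}\le C\varepsilon_j^{3/4}\|f_j\|_{H^m}^{1/4}=o(\varepsilon_j^{3/4}).
$$
Set $u_j=f_j/\varepsilon_j$ and $\lambda_j=\varepsilon_j^{-1/2}$. Then (a) holds.

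For $\gamma$ as in (b), apply Lemma 3 to each of the chords given by (G3). Their lengths add up to at most $T$, so
$$|I_\gamma u_j|\le C_T\,T\,\|f_j\|_{C^1}^2/\varepsilon_j=o(\varepsilon_j^{1/2}).$$
Thus (b) holds. Proposition 4 now contradicts $\|u_j\|_{L^2}=1$. ∎

## 4. Proof of Proposition 4

Let $\Phi_j^t$ and $\exp^j$ be the geodesic flow and exponential map of $g_j$. They converge to those of $g_0$ in $C^2$ on compact sets. By rescaling time, (b) also holds for geodesics whose speeds lie in a compact subset of $(0,\infty)$.

### Step 1. The weak limit is zero

Let $u$ be the weak limit of a subsequence of $u_j$. It is solenoidal. Let $c$ be a $D$-chord of $g_0$ that is transversal at both ends. Prolong it slightly to an admissible geodesic on $[a,b]$.

Let $O\subset T\tilde M$ be a small neighbourhood of $\dot c(0)$, let $\kappa\in C_c(O)$, and fix a smooth density $dX$ on $T\tilde M$. A change of variables gives
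$$
\int\kappa(X)\int_a^bu_j(\Phi_j^tX)\,dt\,dX=\int u_j\,\kappa_j\,dX,
\qquad
\kappa_j=\int_a^b(\kappa\circ\Phi_j^{-t})\,\mathrm{Jac}\,\Phi_j^{-t}\,dt .
$$
The left side tends to $0$ by (G1), (G2) and (b). The functions $\kappa_j$ are supported in a fixed compact set and converge uniformly to $\kappa_0$, defined in the same way from $g_0$. Hence $\int u\,\kappa_0\,dX=0$. Since $\kappa$ is arbitrary,
$$\int_a^bu(\Phi_0^tX)\,dt=0\quad\text{for almost every }X\in O.$$

By transversality, each of these geodesics meets $M$ in a single chord, and every chord near $c$ arises in this way. So $u$ integrates to zero over almost every chord near $c$. By (G2), it does so over almost every $D$-chord. S-injectivity gives $u=0$. Therefore
$$u_j\rightharpoonup0\quad\text{in }L^2. \tag{2}$$

### Step 2. Comparison with straight lines

Fix $z\in M$. Take a chart of $\tilde M$ centred at $z$, with image $\mathbb R^n$, in which $M$ is either $\mathbb R^n$ or $\{x_n\ge0\}$. Let $S$ be the Euclidean unit sphere.

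Given $\xi\neq0$, completeness provides a $g_0$-geodesic through $z$, which we reparametrize to have initial velocity $\omega_0\in S\cap\xi^\perp$. By maximality, its prolongation in $\tilde M$ has points outside $M$ arbitrarily soon beyond each end. So it extends to an admissible geodesic on an interval $[a,b]$, with $a<0<b$, that has no point conjugate to $z$.

By (G1) and continuity, we can choose an open neighbourhood $V\subset S$ of $\omega_0$, with $V\cap(-V)=\emptyset$, and a function $\rho\in C_c^\infty(a,b)$ equal to $1$ near $0$, such that:

* $d\exp_z^0$ is invertible at $t\omega$ for all $t\in[a,b]$ and $\omega\in V$;
* for $x$ near $z$, $\omega\in V$ and $j$ large, the $g_j$-geodesic on $[a,b]$ with velocity $(x,\omega)$ at time $0$ is admissible, and $\rho(t)=1$ whenever it is in $M$.

Call $\chi$ a *window* if $\chi\in C_c^\infty(V)$ for some such $V$. For $\xi\ne0$ and a complex symmetric matrix $A$, put
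$$
p_\chi(\xi)A=\int_{S\cap\xi^\perp}\chi(\omega)A(\omega,\omega)\,d\omega ,
$$
with counting measure if $n=2$. The function $p_\chi$ is continuous and homogeneous of degree $0$.

**Lemma 5.** *For each window $\chi$ there is a neighbourhood $U$ of $z$ such that, for every $\phi\in C_c^\infty(U)$, the tensors $F_j=\phi u_j$ satisfy $p_\chi\widehat F_j\to0$ in $L^2(\mathbb R^n)$.*

*Proof.* Consider the averages over geodesics and over straight lines,
$$
Q_j(x)=\phi(x)\int_S\chi(\omega)\int_a^b\rho(t)\,u_j(\Phi_j^t(x,\omega))\,dt\,d\omega,
$$
$$
E_j(x)=\int_S\chi(\omega)\int_{\mathbb R}F_j(x+t\omega,\omega)\,dt\,d\omega .
$$
Here $F_j(y,\omega)$ is the value of $F_j$ on the vector $\omega$ based at $y$. By (b) and (G2), $\|Q_j\|_{L^2}=o(\lambda_j^{-1})$.

The function $E_j$ is a convolution, and
$$\widehat E_j(\xi)=2\pi|\xi|^{-1}p_\chi(\xi)\widehat F_j(\xi).$$
To check this classical formula, insert a factor $e^{-\epsilon t^2}$ and let $\epsilon\to0$. The integral $\int e^{it\omega\cdot\xi-\epsilon t^2}dt$ tends to $2\pi$ times the delta function of $\omega\cdot\xi$.

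We claim that
$$\|\nabla(Q_j-E_j)\|_{L^2(\mathbb R^n)}\to0. \tag{3}$$

*The lemma follows from (3).* At low frequencies, Plancherel's theorem gives
$$
\|p_\chi\widehat F_j\|_{L^2(|\xi|\le\lambda_j)}\le C\lambda_j\|Q_j\|_{L^2}+C\|\nabla(Q_j-E_j)\|_{L^2}\to0 .
$$
For high frequencies, note that $F_j$ has fixed compact support and is $C^1$ apart from a possible jump across $\{x_n=0\}$. Hence
$$\|F_j(\cdot+h)-F_j\|_{L^2}^2\le C|h|\,\|u_j\|_{C^1(M)}^2\qquad(|h|\le1).$$
Average this over $|h|\le\lambda_j^{-1}$. For $|\xi|\ge\lambda_j$, the average of $|e^{ih\cdot\xi}-1|^2$ is bounded below by a positive constant. So by (a),
$$\|\widehat F_j\|_{L^2(|\xi|\ge\lambda_j)}^2\le C\lambda_j^{-1}\|u_j\|_{C^1(M)}^2\to0 .$$

*Proof of (3).* Hilbert–Schmidt operators are compact, so (2) has the following consequence.

**(HS)** If kernels $k_j(x,y)$ converge in $L^2(dx\,dy)$, then $\int k_j(\cdot,y)u_j(y)\,dy\to0$ in $L^2$.

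For $w=t\omega$ with $t\ne0$ and $\omega\in V$, put
$$K(w)=\chi(\omega)|t|^{-n-1},\qquad K_\rho(w)=\rho(t)K(w),$$
and set both equal to $0$ for other $w$. Both are smooth away from $0$, and $K$ is homogeneous of degree $-n-1$. We have $dw=|t|^{n-1}dt\,d\omega$ and $u_j(\Phi_j^t(x,\omega))=t^{-2}u_j(\Phi_j^1(x,w))$. Therefore
$$
Q_j(x)=\phi(x)\int K_\rho(w)\,u_j(\Phi_j^1(x,w))\,dw .
$$
Likewise, $E_j$ is obtained by integrating $u_j(y)$ against the kernel
$$\phi(y)K(h)\,h\otimes h,\qquad h=y-x. \tag{4}$$

Cover $\operatorname{supp}K_\rho$ by small balls $B_0,\dots,B_L$. Take $B_0$ centred at $0$, with $K_\rho=K$ on it, and take $0\notin\overline{B_i}$ for $i\ge1$. By the inverse function theorem, we can choose these balls and $U$ so that, for $x\in U$ and $j$ large, $\exp_x^j$ maps a neighbourhood of each $\overline{B_i}$ diffeomorphically into a fixed chart. For $i=0$ we use the chart at $z$.

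Split $Q_j$ by a subordinate partition of unity $\beta_i(w)$, with $\beta_0=1$ near $0$. In the $i$-th piece substitute $y=\exp_x^jw$, and write
$$w=W(x,y),\qquad \Phi_j^1(x,w)=(y,Z(x,y)).$$
The functions $W$ and $Z$ converge in $C^2$ as $j\to\infty$. The $i$-th piece has kernel
$$
\phi(x)\,\beta_i(W)\,|\det\partial_yW|\;K_\rho(W)\,Z\otimes Z. \tag{5}
$$
For $i\ge1$ these kernels are supported in a fixed compact set and converge in $C^1$. By (HS), the gradients of these pieces tend to $0$ in $L^2$.

For $i=0$, write (5) as $\alpha(x,y)H(W,Z)$, where $H(W,Z)=K(W)Z\otimes Z$. The function $H$ is smooth for $W\neq0$ and jointly homogeneous of degree $1-n$. The kernel (4) is $\phi(y)H(h,h)$.

On the diagonal $x=y$ we have $W=Z=0$ and $\partial_yW=\partial_yZ=\mathrm{Id}$. Hence, uniformly in $j$,
$$
W,\,Z=h+O(|h|^2),\qquad \partial_xW,\,\partial_xZ=-\mathrm{Id}+O(|h|),
$$
$$
\alpha=\phi(y)+O(|h|),\qquad\nabla_x\alpha=O(1).
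$$
The leading terms therefore cancel in the difference $R_j=\alpha H(W,Z)-\phi(y)H(h,h)$. For small $h$,
$$
|R_j|\le C|h|^{2-n},\qquad|\nabla_xR_j|\le C|h|^{1-n}.
$$
In particular $R_j(\cdot,y)\in W^{1,1}_{\rm loc}$, and we may differentiate under the integral sign.

By Young's inequality, the part of $\nabla_xR_j$ with $|h|<r$ has norm at most $Cr$ as an operator on $L^2$. The part with $|h|\ge r$ converges in $L^2(dx\,dy)$. Indeed, it converges uniformly on compact sets, $y$ stays in a compact set, and for large $x$ it is independent of $j$ and is $O(|x|^{-n})$.

By (HS), $\limsup_j\|\nabla(Q_j-E_j)\|_{L^2}\le Cr$. Letting $r\to0$ proves (3). ∎

### Step 3. Strong convergence

Let $|\xi|=1$, and let $A\ne0$ be a complex symmetric matrix with $A\xi=0$. Then $p_\chi(\xi)A\ne0$ for some window $\chi$. Otherwise, with $V$ constructed from this $\xi$, the quadratic form $A$ would vanish on the nonempty open subset $V\cap\xi^\perp$ of $S\cap\xi^\perp$. It would then vanish on $\xi^\perp$, and $A\xi=0$ would force $A=0$.

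The set of such pairs $(\xi,A)$ with $|A|=1$ is compact. So there are finitely many windows $\chi_i$ such that
$$
|A|\le C\sum_i|p_{\chi_i}(\xi)A|\qquad\text{whenever }\xi\ne0,\ A\xi=0. \tag{6}
$$
Let $U_z$ be the intersection of their neighbourhoods from Lemma 5. Take a real $\phi\in C_c^\infty(U_z)$ and put $F_j=\phi u_j$.

For $\xi\ne0$, an orthonormal basis containing $\xi/|\xi|$ gives the unique decomposition
$$
\widehat F_j=A_j+\tfrac i2(\xi\otimes b_j+b_j\otimes\xi),\qquad A_j\xi=0,\qquad|\xi||b_j|\le C|\widehat F_j| .
$$
Each $p_\chi(\xi)$ annihilates the second term. So Lemma 5 and (6) give $A_j\to0$ in $L^2$.

By (2), $\widehat F_j\to0$ pointwise and boundedly, hence in $L^2$ on every ball. Define real 1-forms $v_j\in H^1(\mathbb R^n)$ by $\widehat v_j=\mathbf 1_{|\xi|\ge1}\,b_j$. Since $\|\widehat v_j\|_{L^2(|\xi|\ge R)}\le C/R$ for every $R\ge1$, we obtain
$$
v_j\to0\quad\text{and}\quad F_j-d^ev_j\to0\qquad\text{in }L^2(\mathbb R^n). \tag{7}
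$$

If $z\in\partial M$, then $F_j=0$ on $\{x_n<0\}$. By (7) and Korn's inequality (F3), $v_j\to0$ in $H^1(\{x_n<0\})$. So the componentwise reflection $v_j(x_1,\dots,x_{n-1},-|x_n|)$ tends to $0$ in $H^1(\mathbb R^n)$. Subtract it from $v_j$. Then (7) still holds, and now $v_j=0$ on $\{x_n<0\}$.

In either case, take $\phi_1\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $\operatorname{supp}\phi$. Then $\phi_1v_j\in H_0^1(M)$ and
$$d^s(\phi_1v_j)=\phi_1\,d^ev_j+O(|v_j|).$$
By (7), $F_j-d^s(\phi_1v_j)\to0$ in $L^2(M)$. Since $u_j$ is solenoidal and bounded in $L^2$,
$$
\int_M\phi\,|u_j|_{g_0}^2\,d\mathrm{vol}_{g_0}=\big(u_j,\;F_j-d^s(\phi_1v_j)\big)_{L^2(M)}\to0 .
$$
Finitely many of the sets $U_z$ cover $M$. Summing over a subordinate partition of unity gives $\|u_j\|_{L^2(M)}\to0$. This proves Proposition 4, and with it Theorem 1. ∎

## References

[CDS] C. Croke, N. Dairbekov, V. Sharafutdinov, *Local boundary rigidity of a compact Riemannian manifold with curvature bounded above*, Trans. Amer. Math. Soc. 352 (2000), 3937–3956.

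[CGL] M. Cekić, C. Guillarmou, T. Lefeuvre, *Local lens rigidity for manifolds of Anosov type*, Anal. PDE 17 (2024), 2737–2795.

[E] G. Eskin, *Inverse scattering problem in anisotropic media*, Comm. Math. Phys. 199 (1998), 471–491.

[FSU] B. Frigyik, P. Stefanov, G. Uhlmann, *The X-ray transform for a generic family of curves and weights*, J. Geom. Anal. 18 (2008).

[L] T. Lefeuvre, *Local marked boundary rigidity under hyperbolic trapping assumptions*, arXiv:1804.02143.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[S] P. Stefanov, *A sharp stability estimate in tensor tomography*, arXiv:0803.3958.

[SU04] P. Stefanov, G. Uhlmann, *Stability estimates for the X-ray transform of tensor fields and boundary rigidity*, Duke Math. J. 123 (2004), 445–467.

[SU08] P. Stefanov, G. Uhlmann, *Integral geometry of tensor fields on a class of non-simple Riemannian manifolds*, Amer. J. Math. 130 (2008), 239–268.

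[SU09] P. Stefanov, G. Uhlmann, *Local lens rigidity with incomplete data for a class of non-simple Riemannian manifolds*, J. Differential Geom. 82 (2009), 383–409. Numbering follows arXiv:math/0701595.

[SUV] P. Stefanov, G. Uhlmann, A. Vasy, *Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge*, Ann. of Math. 194 (2021), 1–95.

[T] M. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, 1996.

[V] J. Vargo, *A proof of lens rigidity in the category of analytic metrics*, arXiv:0812.0827.
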